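\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{definition}{Definition}
\begin{document}
\title{\bf Simple groups from Albert division algebras and anisotropic forms of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\it
We prove that every Albert division algebra over a field of characteristic $0$ has a scalar extension which is still a division algebra, whose automorphism group is a simple abstract group, and whose group of norm isometries is simple modulo its centre. Likewise, a group of type $E_8$ with nonzero Rost invariant modulo $5$ acquires a simple group of rational points over an extension over which it remains anisotropic. The proof rests on the fact that a given element can be written as a product of conjugates of another over an extension that splits no Brauer class.
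\end{abstract}

\section{\bf Introduction}
The main result of this paper is that the automorphism group of an Albert division algebra can be a simple group, and that a suitable enlargement of the base field always makes it so. Throughout, fields have characteristic $0$.

Let $G$ be a simply connected, absolutely almost simple group over a field $k$. If $G$ is isotropic, Tits \cite{T} proved that the subgroup $G(k)^+$ generated by unipotent elements is simple modulo its centre. The Kneser-Tits problem asks whether $G(k)=G(k)^+$. For the forms of $E_8$ attached to Albert division algebras, this is the Tits-Weiss conjecture. It was proved for pure first constructions by Thakur \cite{Th1}, and in general by Alsaody, Chernousov and Pianzola \cite{ACP1} and by Thakur \cite{Th2}.

These results leave open the corresponding question for the two anisotropic groups attached to an Albert division algebra $A$, namely ${\bf Aut}(A)$, of type $F_4$, and the group ${\bf Isom}(A)$ of norm isometries, of type $E_6$. Jacobson's simplicity theorem \cite{J} concerns algebras with nilpotent elements. For first Tits constructions ${\bf Aut}(A)$ is $R$-trivial \cite{ACP2}, but this does not imply simplicity. Indeed, if $A$ remains a division algebra over the henselization of a nontrivial valuation, then $Aut(A)$ has proper congruence subgroups (Section 6). This happens for the classical examples over rational function fields and Laurent series fields.

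Over global fields, normal subgroups of anisotropic groups are described by the Margulis-Platonov conjecture (see \cite{PR}, Chapter 9, and the recent preprints \cite{O}). But global fields carry no Albert division algebras. As far as we know, no Albert division algebra with a simple automorphism group was known.

We treat two cases together:
$$\text{type } F_4 \text{ with } p=3,\qquad\qquad \text{type } E_8 \text{ with } p=5.$$
We write $H^3(k)=H^3(k,\mu_p^{\otimes 2})$.

\begin{theorem}\label{main}
Fix one of the two cases. Every field $k$ has an extension $K$ such that
\begin{enumerate}
\item[(i)] the restriction $H^3(k)\to H^3(K)$ is injective;
\item[(ii)] for every $K$-group $G$ of the given type, isotropic or not, $G(K)$ is simple;
\item[(iii)] if $p=3$, then $Isom(A)$ is simple modulo its centre for every Albert algebra $A$ over $K$.
\end{enumerate}
\end{theorem}

By (i), Albert division algebras over $k$ remain division algebras over $K$. Groups of type $E_8$ over $k$ with nonzero Rost invariant modulo $5$ remain anisotropic. Both exist over $k=\mathbb{C}(x,y,z)$ (see \cite{Ga}). On the way we prove the following result, for groups of every type.

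\begin{theorem}\label{brauer}
Every field $k$ has an extension $K$ such that $Br(k)\to Br(K)$ is injective and $G(K)$ is simple modulo its centre for every simply connected, absolutely almost simple $K$-group $G$.
\end{theorem}

For example, if $D$ is a central division algebra over $k$ whose index equals its exponent, then $D_K$ is a division algebra and $SL(1,D_K)$ is simple modulo its centre.

\medskip\noindent
{\bf The method :} The field $K$ is a union of function fields, as in Merkurjev's construction \cite{M}. At each step we adjoin a solution of an equation expressing an element $g$ as a product of conjugates of $n^{\pm1}$. The difficulty is to show that this kills no cohomology class. One cannot simply specialize to a rational solution, since a valuation may prevent such a solution from existing.

For Brauer classes, we write the variety of solutions as a fibre product over $G$ and use ramification. For $H^3$, we let the group vary in a one-parameter family that contains a split member. We use the result on Brauer classes to produce a second point on the total space of solutions, and then specialize at both points.

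\medskip\noindent
{\bf What is not proved :} The natural goal is Platonov's criterion over an arbitrary field: $Aut(A)$ should be simple exactly when no nontrivial valuation obstructs it. We fall short of this. We prove that the condition is necessary, and that simplicity can always be attained without splitting $A$. Our fields $K$ are not finitely generated.

\medskip\noindent
{\bf Structure of the paper :} Section 2 collects the facts we need on Albert algebras and the Rost invariant. Section 3 studies products of conjugates and their effect on the Brauer group. In Section 4 we show that, over suitable fields, our groups are generated by subgroups of type $A_{p-1}$. Section 5 proves the two theorems, and Section 6 deals with valuations.

\section{\bf Albert algebras and the Rost invariant}
A field is {\it $p$-special} if all its finite extensions have $p$-power degree. Such a field has no quadratic extensions, and its extensions of degree $p$ are cyclic. We call an extension $E/k$ {\it faithful} if $H^3(k)\to H^3(E)$ is injective. Every field has a faithful $p$-special algebraic extension.

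\medskip\noindent
{\bf The first construction :} Let $D$ be a central simple algebra of degree $3$ and let $\mu\in k^*$. The Albert algebra $J(D,\mu)=D\oplus D\oplus D$ has unit $(1,0,0)$ and norm
$$N(x,y,z)=Nrd(x)+\mu Nrd(y)+\mu^{-1}Nrd(z)-Trd(xyz).$$
Over a $3$-special field, every element of an Albert division algebra $A$ lies in a subalgebra $D_+$. The inclusion of $D_+$ extends to an isomorphism $J(D,\mu)\simeq A$ for some $\mu$ (see \cite{KMRT}, \S 39, and \cite{Th1}).

\medskip\noindent
{\bf The Rost invariant :} A group $G$ of the given type has a Rost invariant, whose $p$-component we denote by $r(G)\in H^3(k)$. For $G={\bf Aut}(A)$, it is nonzero exactly when $A$ is a division algebra (\cite{KMRT}, \S 40). We use the following facts, in which $D$ is a central division algebra of degree $p$.

\begin{enumerate}
\item[(R1)] Over a $p$-special field, $G$ is either split or anisotropic \cite{DG}. It is split if $r(G)=0$. For $E_8$ this is Chernousov's theorem \cite{C}; see also \cite{Ga}, \S 15.

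\item[(R2)] Twisting $G$ by a $G$-torsor adds the Rost invariant of the torsor to $r(G)$ (\cite{Gi}, Lemme 7). On a simply connected simple subgroup $H$, the Rost invariant of $G$ restricts to that of $H$ multiplied by the Dynkin index. For $H={\bf SL}(1,D)$ one has $H^1(k,H)=k^*/Nrd(D^*)$, and the Rost invariant is $\lambda\mapsto j[D]\cup(\lambda)$ with $j$ prime to $p$ (\cite{GMS}, Part II).

\item[(R3)] The kernel of $H^3(k)\to H^3(k(SB(D)))$, where $SB(D)$ is the Severi-Brauer variety, consists of the classes $[D]\cup(\lambda)$ with $\lambda\in k^*$ (\cite{MS}, \cite{P}).

\item[(R4)] If $Y$ is the variety $Nrd_D(w)=\lambda$, the kernel of $H^3(k)\to H^3(k(Y))$ is generated by $[D]\cup(\lambda)$ (\cite{S}; \cite{GMS}, Part II, Theorem 9.10).

\item[(S)] Let $V$ be a smooth integral variety. If a class in $H^3_{\text{\'et}}(V,\mu_p^{\otimes2})$ vanishes over $k(V)$, then it vanishes at every point of $V$ with values in a field (see \cite{CT}). In particular, $k(V)/k$ is faithful if $V(k)\neq\emptyset$.
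\end{enumerate}

We also use two standard facts. The rational points of a connected reductive group are Zariski dense. A split simply connected simple group has a group of rational points that is simple modulo its centre.

\section{\bf Products of conjugates}
In this section $G$ is any simply connected, absolutely almost simple $k$-group, $d=\dim G$, and $n\in G(k)$ is noncentral. Put
$$c(x,y)=xnx^{-1}\,yn^{-1}y^{-1}.$$
Let $\phi_m:G^{2m}\to G$ be the product of $m$ such expressions in independent variables. Its values on rational points lie in the normal closure of $n$.

We have $c(x,y)^{-1}=c(y,x)$ and $c(1,1)=1$. So words can be padded, and every $x\in G^{2m}$ has a rearrangement $x^-$ with $\phi_m(x^-)=\phi_m(x)^{-1}$.

The closures of the images of the $\phi_m$ form an increasing sequence of irreducible sets. As soon as two consecutive terms agree, they form a nontrivial connected normal subgroup. Hence $\phi_m$ is dominant for $m\geq d$. We write $U_m\subset G^{2m}$ for the open set on which $\phi_m$ is smooth; it is dense for $m\ge d$.

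\begin{lemma}\label{meet}
Let $H\subset G$ be a nontrivial semisimple $k$-subgroup. There is a faithful extension $E/k$ such that the normal closure of $n$ in $G(E)$ contains a noncentral element of $H(E)$.
\end{lemma}
\begin{proof}
Choose $x\in U_d(k)$. The variety $U_{2d}\cap\phi_{2d}^{-1}(H)$ is smooth over $H$ and contains the $k$-point $(x,x^-)$. Let $V$ be its component through this point, and put $E=k(V)$. Then $E/k$ is faithful by (S), and $\phi_{2d}$ maps the generic point of $V$ to the generic point of $H$.
\end{proof}

Irreducibility statements like the next lemma are known for word maps and for convolutions of morphisms (\cite{LST}, \cite{GH}). We include a proof.

\begin{lemma}\label{generic}
For $m\geq 2d$, the generic fibre of $\phi_m$ is geometrically integral.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. Write $G^{2m}=X\times Y$ and $\phi_m(x,y)=\phi(x)\psi(y)$, with $\phi$ and $\psi$ dominant. Let $\Omega$ be an algebraic closure of $k(G)$, and let $g\in G(\Omega)$ be the generic point.

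The fibre over $g$ is smooth. It equals $X_\Omega\times_{G_\Omega}Y_\Omega$, formed with the maps $\phi$ and $g\psi^{-1}$. Its components are conjugate over $k(G)$. They all dominate $G_\Omega$, because $(\phi,\phi\psi):X\times Y\to G\times G$ is dominant. It therefore suffices to show that the algebraic closures $K_1$, $K_2$ of $\Omega(G)$ in $\Omega(X)$, $\Omega(Y)$ are linearly disjoint.

The branch divisors of $K_1$ and $K_2$ have the form $B_1$ and $gB_2^{-1}$, with $B_1$ and $B_2$ defined over $k$. They have no common component. Indeed, an equality $\Delta_1=g\Delta_2^{-1}$ of prime divisors for generic $g$ would hold for all $g$. Thus the intersection of the Galois closures of $K_1$ and $K_2$ is unramified in codimension one over $G_\Omega$. It is trivial, by purity and because $G$ is simply connected.
\end{proof}

For $a\geq 2d$, $b\geq d$ and a point $g$ of $G$ with values in a field, put
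$$Z_{a,b}(g)=\{(x,y)\in U_a\times G^{2b}\mid \phi_a(x)\phi_b(y)=g\}.$$

\begin{lemma}\label{fibre}
The variety $Z_{a,b}(g)$ is smooth and geometrically integral. If $b\geq 2d$, then over an algebraically closed field it admits no nonconstant rational map to an abelian variety.
\end{lemma}
\begin{proof}
The projection to $G^{2b}$ is the base change of the smooth map $U_a\to G$ along the dominant map $y\mapsto g\phi_b(y)^{-1}$. So it is smooth, and by Lemma \ref{generic} its generic fibre is geometrically integral. This proves the first assertion.

For the second, work over an algebraically closed field $\Omega$ and put $F=\Omega(G)$. Let $X_\eta$ and $Y_\eta$ be the generic fibres of $\phi_a$ and $g\phi_b^{-1}$. They are smooth and geometrically integral over $F$, and $Z_{a,b}(g)$ has the same function field as $X_\eta\times_FY_\eta$.

A rational map to an abelian variety $\mathcal{A}$ over $\Omega$ gives a morphism $f:X_\eta\times_FY_\eta\to\mathcal{A}_F$. For geometric points $x_0,y_0$ one has (\cite{L}, Chapter II, \S 1)
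$$f(x,y)=f(x,y_0)+f(x_0,y)-f(x_0,y_0).$$
Sum this identity over the conjugates of a closed point of $X_\eta$ and those of a closed point of $Y_\eta$. We get $ef=f_1(x)+f_2(y)-f_0$, with $e>0$ and with $f_0,f_1,f_2$ defined over $F$. These three terms are rational maps to $\mathcal{A}$ from $G$, $G^{2a}$ and $G^{2b}$, which are rational varieties. Hence they are constant, and so is $f$.
\end{proof}

\begin{proposition}\label{br}
For every $g\in G(k)$ there is an extension $E/k$ such that $Br(k)\to Br(E)$ is injective and $g=\phi_{8d}(z)$ for some $z\in G(E)^{16d}$.
\end{proposition}
\begin{proof}
Let $E$ be the function field of $Z_{4d,4d}(g)$. Put $\Phi=\phi_{4d}$, $X=G^{8d}$ and $F=k(G)$. Let $V_1$ and $V_2$ be smooth projective $F$-models of the generic fibres of $\Phi$ and $g\Phi^{-1}$. Then $E=F(V_1\times V_2)$.

By Lemmas \ref{generic} and \ref{fibre}, the $V_i$ are geometrically integral and have trivial Albanese varieties. Hence
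$$Pic(\overline V_1\times\overline V_2)=Pic(\overline V_1)\oplus Pic(\overline V_2).$$
For a smooth projective geometrically integral $V$, the kernel of $Br(F)\to Br(F(V))$ is the image of the Galois invariants of $Pic(\overline V)$, functorially in $V$. So if $\alpha\in Br(k)$ dies over $E$, then
$$\alpha_F=\beta_1+\beta_2,$$
where $\beta_i\in Br(F)$ dies over $F(V_i)$.

We claim that $\beta_1=0$. Let $\Delta$ be a prime divisor of $G$, with generic point $\delta$. The fibre of $\Phi$ over $\delta$ contains the open set $Z_{2d,2d}(\delta)$, which is geometrically integral and along which $\Phi$ is smooth. Its closure is a prime divisor $\widetilde\Delta$ of $X$. The ramification index of $\widetilde\Delta$ over $\Delta$ is $1$, and $k(\Delta)$ is algebraically closed in $k(\widetilde\Delta)$.

Consequently $H^1(k(\Delta),\mathbb{Q}/\mathbb{Z})$ injects into $H^1(k(\widetilde\Delta),\mathbb{Q}/\mathbb{Z})$. Since $\beta_1$ dies over $F(V_1)=k(X)$, its residue at $\Delta$ vanishes. By purity, $\beta_1\in Br(G)$.

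Now $Br(G)=Br(k)$, because $G_{\overline k}$ has constant units, trivial Picard group and trivial Brauer group \cite{I}. As $X$ has a $k$-point, $Br(k)$ injects into $Br(k(X))$. This proves the claim.

The same argument gives $\beta_2=0$. Thus $\alpha_F=0$, and so $\alpha=0$.
\end{proof}

\section{\bf Subgroups of type $A_{p-1}$}
From now on $G$ is of type $F_4$ with $p=3$, or of type $E_8$ with $p=5$. In particular its centre is trivial.

\begin{definition}
Let $T\subset G$ be a maximal $k$-torus. Let $\Psi$ be a Galois-stable subsystem of type $A_{p-1}$ in the root system of $T$. The $k$-subgroup $H$ generated by the corresponding root groups is called a {\bf standard subgroup}.
\end{definition}

The roots orthogonal to $\Psi$ form a second subsystem of type $A_{p-1}$, which defines a standard subgroup $H'$. The groups $H$ and $H'$ are simply connected. They commute and have the same centre $C\simeq\mu_p$, and $HH'=(H\times H')/C$ contains $T$. Their Dynkin indices are $1$ or $2$, hence prime to $p$.

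In the rest of this section, $k$ is $p$-special and $G$ is anisotropic. Then $H={\bf SL}(1,D)$ and $H'={\bf SL}(1,D')$ for division algebras $D$, $D'$ of degree $p$.

Twist the constant group scheme $G$ over $\mathbb{G}_m=Spec\,k[t,t^{-1}]$ by the $C$-torsor $s^p=t$. We obtain a group scheme $\mathcal{G}$, with fibres $G_\lambda$. Since $C$ centralizes $H$ and $H'$, both are constant subgroups of $\mathcal{G}$.

\begin{lemma}\label{family}
The classes $[D]$ and $[D']$ generate the same subgroup of $Br(k)$, and $G_{\lambda_0}$ is split for some $\lambda_0\in k^*$.
\end{lemma}
\begin{proof}
Apply (R2) to $H$ and to $H'$. We get integers $j,j'$ prime to $p$ such that, over any extension of $k$,
$$r(G_\lambda)-r(G)=j[D]\cup(\lambda)=j'[D']\cup(\lambda).$$
Taking $\lambda=t$ and the residue at $t=0$ gives $j[D]=j'[D']$.

Thus $H$ and $H'$ split over $k(SB(D))$, and so does $G$. By (R3), $r(G)=-j[D]\cup(\lambda_0)$ for some $\lambda_0\in k^*$. Then $r(G_{\lambda_0})=0$, and (R1) applies.
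\end{proof}

For $F_4$, the next proposition also follows from the results of Section 5 of \cite{Th1}. The argument below covers $E_8$ as well.

\begin{proposition}\label{generate}
The group $G(k)$ is generated by the groups $H(k)$, where $H$ runs over the standard subgroups.
\end{proposition}
\begin{proof}
Let $g\in G(k)$. Since $G$ is anisotropic, $g$ is semisimple and lies in a maximal $k$-torus $T$. The Galois group acts on the roots through a $p$-subgroup of the Weyl group. A Sylow $p$-subgroup has order $p^2$ and lies in the Weyl group of a subsystem $A_{p-1}\times A_{p-1}$. Hence $g\in (HH')(k)$ for a pair $H,H'$ as above.

The image of $g$ under the connecting map $(HH')(k)\to H^1(k,C)=k^*/k^{*p}$ dies in $H^1(k,H)$. So it is represented by a reduced norm from $D$, hence by a norm from a maximal subfield $L\subset D$. The extension $L/k$ is cyclic, and $L$ embeds in $D'$ by Lemma \ref{family}.

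Let $S\subset H$ and $S'\subset H'$ be the norm one tori of $L$, and put $T'=SS'$. The class above dies in $H^1(k,S\times S')$, so it is also the image of an element of $T'(k)$. Therefore
$$g\in T'(k)H(k)H'(k).$$
It remains to treat $T'(k)$.

A generator $\sigma$ of $Gal(L/k)$ satisfies $1+\sigma+\dots+\sigma^{p-1}=0$ on the cocharacter lattice $\Lambda$ of $T'$. Thus $\Lambda$ is a torsion-free, hence projective, $\mathbb{Z}[\zeta_p]$-module.

We claim that the $\sigma$-orbit of any root $\alpha$ generates a subsystem of type $A_{p-1}$. For $p=3$ this follows from $\alpha+\sigma\alpha+\sigma^2\alpha=0$. For $p=5$, normalize $(\alpha,\alpha)=2$. Then $(\alpha,\sigma\alpha)+(\alpha,\sigma^2\alpha)=-1$, and both terms lie in $\{0,\pm1\}$. So one is $-1$ and the other is $0$, and the orbit forms an extended diagram of type $A_4$.

Let $H_\alpha$ be the corresponding standard subgroup, and let $S_\alpha=(T'\cap H_\alpha)^\circ$. The coroots generate $\Lambda$, so the product map $\prod_\alpha S_\alpha\to T'$ is surjective on cocharacter lattices. It has a section, since $\Lambda$ is projective. Hence $T'(k)$ is generated by the groups $S_\alpha(k)\subset H_\alpha(k)$.
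\end{proof}

\section{\bf The simplicity theorems}
We come to the main step.

\begin{proposition}\label{key}
Let $k$ be $p$-special and let $H\subset G$ be a standard subgroup. Let $n,g\in H(k)$, with $n$ noncentral in $H$. There is a faithful extension $F'/k$ such that $g$ lies in the normal closure of $n$ in $G(F')$.
\end{proposition}
\begin{proof}
If $G$ is split, we can take $F'=k$. So assume that $G$ is anisotropic, and use the notation of Section 4. The elements $n$ and $g$ define sections of $\mathcal{G}$. The maps $\phi_m$ are therefore defined for $\mathcal{G}$, and they restrict to the corresponding maps for $H$.

We have two ways of writing $g$ as a value of some $\phi_m$.
\begin{enumerate}
\item[(a)] The group $G_{\lambda_0}(k)$ is simple, by Lemma \ref{family}. The elements $c(x,y)$ generate a nontrivial normal subgroup of it. So $g=\phi_m(z_0)$, where $z_0$ has entries in $G_{\lambda_0}(k)$.

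\item[(b)] Apply Proposition \ref{br} to $H$. There is an extension $E/k$ with $[D_E]\neq0$ such that $g=\phi_m(z_1)$, where $z_1$ has entries in $H(E)$.
\end{enumerate}
After padding, we may use the same $m$ in both cases.

Put $a=2\dim G$ and $b=a+m$. Let $V\to\mathbb{G}_m$ be the scheme of pairs $(x,y)\in\mathcal{G}^{2a}\times\mathcal{G}^{2b}$, the products being taken over $\mathbb{G}_m$, such that $\phi_a$ is smooth at $x$ and $\phi_a(x)\phi_b(y)=g$. It is smooth over $\mathbb{G}_m$. Its fibres are the varieties $Z_{a,b}(g)$ for the groups $G_\lambda$, which are geometrically integral by Lemma \ref{fibre}. Hence $V$ is a smooth, geometrically integral $k$-variety.

Choose a rational point $x$ of $U_a$ for the group $G_{\lambda_0}$. Then $(x,(x^-,z_0))$ is a point
$$P_0\in V(k).$$
In the same way, choose a rational point $x$ of $U_a$ for the group $G_t$ over $E(t)$. Then $(x,(x^-,z_1))$ is a point
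$$P_1\in V(E(t))$$
lying above the generic point $t$ of $\mathbb{G}_m$.

Let $F=k(V)$. Let $Y$ be the $F$-variety $Nrd_{D'}(w)=t$, and put $F'=F(Y)$.

Over $F'$, the $C$-torsor defined by $t$ becomes trivial in $H^1(F',H')$. So there is an $F'$-isomorphism $G_t\to G$ given by conjugation by a geometric point of $H'$. This isomorphism is the identity on $H$, so it fixes $n$ and $g$. It carries the generic point of $V$ to an expression of $g$ as a product of conjugates of $n^{\pm1}$ in $G(F')$.

It remains to show that $F'/k$ is faithful. Suppose that $\xi\in H^3(k)$ dies over $F'$. By (R4) and Lemma \ref{family}, there is an integer $i$ such that
$$\xi_F=i[D]\cup(t).$$
Both sides come from $H^3_{\text{\'et}}(V,\mu_p^{\otimes2})$. By (S), the equality also holds at $P_1$, that is, in $H^3(E(t))$. Taking the residue at $t=0$ gives $i[D_E]=0$, so $p$ divides $i$. Hence $\xi_F=0$, and specializing at $P_0$ gives $\xi=0$.
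\end{proof}

\noindent
{\bf Proof of Theorem \ref{main} :} Over a $p$-special field $k'$, consider the following two kinds of requirement on an extension $E/k'$.
\begin{enumerate}
\item[(1)] The data are a group $G$ of the given type, an element $1\neq n\in G(k')$, a standard subgroup $H$ and an element $g\in H(k')$. We require that $g$ lie in the normal closure of $n$ in $G(E)$.

\item[(2)] (For $p=3$.) The data are an Albert algebra $A$, a noncentral $n\in Isom(A)$ and an element $u\in A$ with $N(u)\neq0$. Let $G_u$ be the stabilizer of $u$ in ${\bf Isom}(A)$, a group of type $F_4$. We require that the normal closure of $n$ in $Isom(A_E)$ meet $G_u(E)$ nontrivially.
\end{enumerate}
A requirement that is met over a field is met over all its extensions.

Each requirement can be met over a faithful $p$-special extension of any given $p$-special field containing its data. For (2), use Lemma \ref{meet}. For (1), first use Lemma \ref{meet} to replace $n$ by a noncentral element of $H$. Then pass to a faithful $p$-special extension and apply Proposition \ref{key}. In both cases, finish with a further faithful $p$-special extension.

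Galois cohomology commutes with direct limits of fields. So transfinite induction gives a faithful $p$-special extension of $k'$ meeting all requirements with data over $k'$. Start from a faithful $p$-special extension of $k$, repeat this construction countably many times, and let $K$ be the union. Then $K$ is $p$-special and (i) holds. Any data over $K$ are defined at a finite stage, so $K$ meets all of its own requirements.

Let $G$ be a $K$-group of the given type. If $G$ is split, then $G(K)$ is simple. Otherwise $G$ is anisotropic by (R1). By (1), a nontrivial normal subgroup of $G(K)$ contains $H(K)$ for every standard subgroup $H$. By Proposition \ref{generate}, it equals $G(K)$. This proves (ii).

For (iii), the split case is classical, so by (R1) we may assume that $A$ is a division algebra. Let $\mathcal{N}$ be a noncentral normal subgroup of $Isom(A)$. By (2) and (ii), $\mathcal{N}$ contains $G_u(K)$ for every nonzero $u\in A$.

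Let $g\in Isom(A)$. We may write $A=J(D,\mu)$ with $g(1)=(e,0,0)$, and then $Nrd(e)=1$. The map
$$h(x,y,z)=(ex,y,ze^{-1})$$
is a norm isometry fixing $(0,1,0)$, so $h\in\mathcal{N}$. The isometry $h^{-1}g$ fixes $1$, so it also lies in $\mathcal{N}$. Hence $g\in\mathcal{N}$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{brauer} :} Use the same induction, with extensions that are injective on Brauer groups and without passing to $p$-special fields. For each triple $(G,n,g)$ with $n$ noncentral, require that $g$ lie in the normal closure of $n$. Proposition \ref{br} shows that each requirement can be met. \qed

\section{\bf Valuations}
The congruence subgroups below are classical. We give the argument for valuations of arbitrary rank.

\begin{proposition}\label{val}
Let $G$ be an absolutely almost simple $k$-group. Suppose that $G$ is anisotropic over the henselization of a nontrivial valuation $v$ of $k$. Then $G(k)$ has a proper noncentral normal subgroup.
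\end{proposition}
\begin{proof}
Let $\mathcal{O}$ be the valuation ring, and extend $v$ to $\overline k$. An element $g\in G(k)$ lies in a maximal $k$-torus $T$. The homomorphism $\chi\mapsto v(\chi(g))$ on the characters of $T$ is invariant under the decomposition group. It is zero, because $T$ is anisotropic over the henselization. Thus the trace of $Ad(g)$ lies in $\mathcal{O}$.

By Burnside's theorem, $Ad(G(k))$ contains a basis of $End(Lie\,G)$. Let $\Lambda_0$ be the $\mathcal{O}$-span of this basis, and let $\Lambda$ be the $\mathcal{O}$-span of $Ad(G(k))$. Then $\Lambda$ is a ring lying between $\Lambda_0$ and its dual lattice for the trace form. For nonzero $a\in\mathcal{O}$, the set
$$\mathcal{N}_a=\{g\in G(k)\mid Ad(g)-1\in a\Lambda\}$$
is a normal subgroup. The modules $a\Lambda$ have zero intersection, so some $\mathcal{N}_a$ is proper.

Since $G$ is unirational, there is a nonconstant rational curve $f$ in $G$ with $f(0)=1$. For all $s\in k$ close enough to $0$, we have $f(s)\in\mathcal{N}_a$. So $\mathcal{N}_a$ is infinite, and hence noncentral.
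\end{proof}

\noindent
{\bf Example :} If $D$ is a division algebra of degree $3$ over $k$, then $J(D,t)$ is a division algebra over $k((t))$. So its automorphism group over $k(t)$ is not simple. By Theorem \ref{main}, the automorphism group becomes simple over a larger field over which $J(D,t)$ is still a division algebra.

\begin{corollary}
There exist Albert division algebras, and anisotropic groups of type $E_8$, that split over the henselization of every nontrivial valuation of their base field.
\end{corollary}
\begin{proof}
Take the field $K$ constructed in the proof of Theorem \ref{main}, for $k=\mathbb{C}(x,y,z)$. Its henselizations are $p$-special. The assertion follows from Proposition \ref{val} and (R1).
\end{proof}

\section{\bf Concluding Remarks}
The main open question is the converse of Proposition \ref{val} for $Aut(A)$ over an arbitrary field. It would also be interesting to extend Theorem \ref{main} to groups whose anisotropy is not detected by a symbol. For that, one would like to know whether the varieties $Z_{a,b}(g)$, for large $a$ and $b$, preserve Galois cohomology in any given degree. Proposition \ref{br} is the case of degree $2$. Characteristic $0$ is used essentially in Section 3, through resolution of singularities, generic smoothness and the absence of \'etale covers of $G$.

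\end{document}
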